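\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\Tm}{T_{max}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf A necessary and sufficient condition for blow-up prevention in a 2D
Keller-Segel-Navier-Stokes system with nonlinear diffusion and rotational flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Keller-Segel-Navier-Stokes system
$$
\left\{\begin{array}{l}
n_t+u\cdot\nabla n=\nabla\cdot(D(n)\nabla n)-\nabla\cdot(nS(x,n,c)\nabla c),\\
c_t+u\cdot\nabla c=\Delta c-c+n,\\
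u_t+\kappa(u\cdot\nabla)u+\nabla P=\Delta u+n\nabla\phi,\qquad \nabla\cdot u=0
\end{array}\right.
$$
in a smoothly bounded planar domain. The matrix $S$ satisfies $|S(x,n,c)|\le S_0(n)$, and the
positive functions $D$ and $S_0$ obey no growth or monotonicity condition. We prove that a global
bounded weak solution exists for all such $S$, all potentials $\phi$ and all regular initial data
{\bf if and only if}
$$
\ell:=\limsup_{k\to\infty}\frac1k\int_1^k\frac{D(s)}{S_0(s)}\,ds=\infty .
$$
For bounded sensitivities, the known sufficient condition $D(n)=mn^{m-1}$ with $m>1$ is thus
replaced by an exact one: the primitive of $D$ is not $O(n)$. If $\ell$ is finite, the critical mass
lies between $\sqrt5\,\ell$ and $8\pi\ell$. The bound for $n$ comes from a comparison of
$\io(n-s)_+$ with an explicit barrier.
\end{abstract}

\section{Introduction}

Many cells move towards a chemical which they secrete themselves. The model of Keller and Segel
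\cite{KS} describes the competition between this attraction and random motion. Swimming cells are
also carried by the surrounding liquid and act on it by buoyancy \cite{Tuval}. Near surfaces their
flux need not be parallel to the chemical gradient \cite{XO}, and crowding makes their diffusion
depend on the density \cite{DLM}. These effects lead to the system
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
n_t+u\cdot\nabla n=\nabla\cdot(D(n)\nabla n)-\nabla\cdot(nS(x,n,c)\nabla c),\quad &x\in\Omega,\ t>0,\\
c_t+u\cdot\nabla c=\Delta c-c+n, &x\in\Omega,\ t>0,\\
u_t+\kappa(u\cdot\nabla)u+\nabla P=\Delta u+n\nabla\phi, &x\in\Omega,\ t>0,\\
\nabla\cdot u=0, &x\in\Omega,\ t>0
\end{array}\right.
\end{equation}
for the cell density $n$, the signal $c$, the fluid velocity $u$ and the pressure $P$. Here $\phi$ is
the gravitational potential and $S$ is a matrix-valued sensitivity.

In two dimensions several conditions are known to prevent blow-up. For $D\equiv1$ and
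$|S|\le C_S(1+n)^{-\alpha}$ with $\alpha>0$, solutions are bounded by results of Wang, Winkler and
Xiang \cite{WWX} in convex domains and of Zheng \cite{Zheng} in general ones. For $D(n)=mn^{m-1}$
with $m>1$ and $|S|\le C_S$, Li, Wang and Xiang \cite{LWX} treated $\kappa=0$ in convex domains, and
Ke and Zheng \cite{KZ} obtained global bounded weak solutions for all $\kappa$ and all smoothly
bounded domains. The theorem of \cite{KZ} is our starting point. For $D\equiv1$ and scalar
$S=\chi(n)I$, the mere decay $\chi(n)\to0$ is known to suffice (see the accounts in \cite{AH,Le}).
When the signal equation is elliptic, this was shown by Le \cite{Le}, and Ahn and Hwang \cite{AH}
treated matrices which decay as $c\to\infty$. For $D\equiv1$ and $S=I$, Winkler \cite{W20} constructed
generalized solutions of mass less than $2\pi$. Recently Du, Wang and Zhang \cite{DWZ} proved
boundedness for mass less than $4\pi$, which is sharp by \cite{HW}.

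Without fluid and for scalar sensitivities, criteria for general nonlinearities can be found in
\cite{CC,TW,CW}. In the fully parabolic results \cite{TW,CW}, the ratio of diffusivity to sensitivity
grows algebraically and $D$ itself has algebraic or exponential bounds. Unbounded solutions are
constructed in \cite{W10a}. To our knowledge, no condition that is both necessary and sufficient was
known, even in this simpler setting. We give such a condition for \eqref{sys}.

Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary and let $\kappa\in\R$. We complement
\eqref{sys} by
\begin{equation}\label{init}
n(x,0)=n_0(x),\quad c(x,0)=c_0(x),\quad u(x,0)=u_0(x),\qquad x\in\Omega,
\end{equation}
and by the no-flux and no-slip conditions
\begin{equation}\label{bc}
\big(D(n)\nabla n-nS(x,n,c)\nabla c\big)\cdot\nu=\nabla c\cdot\nu=0,\quad u=0,\qquad
x\in\partial\Omega,\ t>0.
\end{equation}
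We fix two functions
\begin{equation}\label{DS}
0<D\in C^2((0,\infty))\cap L^1((0,1)),\qquad 0<S_0\in C^2([0,\infty)),
\end{equation}
so that the diffusion may be degenerate or singular at $n=0$. With $|\cdot|$ denoting the operator
norm, we assume that
\begin{equation}\label{S}
S\in C^2(\bar\Omega\times[0,\infty)^2;\R^{2\times2}),\qquad |S(x,n,c)|\le S_0(n),\qquad
\phi\in W^{2,\infty}(\Omega),
\end{equation}
and that
\begin{equation}\label{data}
\left\{\begin{array}{l}
0\le n_0\in C^\vartheta(\bar\Omega)\ \mbox{ for some }\vartheta\in(0,1),\qquad M:=\io n_0>0,\\
0\le c_0\in W^{1,\infty}(\Omega),\qquad u_0\in D(A),
\end{array}\right.
\end{equation}
where $A$ is the Dirichlet Stokes operator in $L^2_\sigma(\Omega)$. The decisive quantities are
\begin{equation}\label{ell}
\ell:=\limsup_{k\to\infty}\frac1k\int_1^k\frac{D(s)}{S_0(s)}\,ds
\qquad\mbox{and}\qquad d:=\liminf_{s\to\infty}\frac{D(s)}{S_0(s)},
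\end{equation}
which satisfy $0\le d\le\ell\le\infty$. A solution is called \emph{bounded} if for some $C>0$
\begin{equation}\label{bound}
\|n(\cdot,t)\|_{L^\infty(\Omega)}+\|c(\cdot,t)\|_{W^{1,\infty}(\Omega)}
+\|u(\cdot,t)\|_{L^\infty(\Omega)}\le C\quad\mbox{for all }t>0 .
\end{equation}
Weak solutions are specified in Definition \ref{def}. Our main result reads as follows.

\begin{theorem}\label{thm1}
Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary, let $\kappa\in\R$, and assume
\eqref{DS}. Then the following statements are equivalent.

{\rm(a)} $\ell=\infty$.

{\rm(b)} For all $S$, $\phi$ and $(n_0,c_0,u_0)$ satisfying \eqref{S} and \eqref{data}, the problem
\eqref{sys}--\eqref{bc} has a global bounded weak solution.

{\rm(c)} Statement {\rm(b)} holds in the special case $\phi\equiv0$, $u_0\equiv0$, $S=\chi(n)I$.
\end{theorem}

Thus neither the fluid nor the rotational flux affects the criterion. Theorem \ref{thm1} follows from
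two quantitative results. We call the pair $(D,S)$ \emph{regular} if $D$ extends to a positive function
in $C^2([0,\infty))$ and $S(x,n,c)$ is a multiple of $I$ whenever $x\in\partial\Omega$.

\begin{theorem}\label{thm2}
Assume \eqref{DS}--\eqref{data} and
\begin{equation}\label{small}
M<\max\{\sqrt5\,\ell,\ \sqrt{10}\,d\}.
\end{equation}
Then \eqref{sys}--\eqref{bc} has a global bounded weak solution. If $(D,S)$ is regular, it has a
global bounded classical solution.
\end{theorem}

\begin{theorem}\label{thm3}
Assume \eqref{DS} with $\ell<\infty$, and let $\phi\equiv0$ and $u_0\equiv0$.

{\rm(i)} For each $M>\max\{4\pi\ell,\,8\pi(\ell-d)\}$ there are $\chi\in C^2([0,\infty))$ with
$|\chi|\le S_0$ and positive $n_0,c_0\in C^\infty(\bar\Omega)$ with $\io n_0=M$ such that
\eqref{sys}--\eqref{bc} with $S=\chi(n)I$ has no global bounded weak solution.

{\rm(ii)} If $\Omega$ is a disc, $(D,S_0I)$ is regular and $M>8\pi\ell$, then the same holds with
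$\chi=S_0$ and radial data.
\end{theorem}

\begin{remark}
(i) For $S_0\equiv C_S$, condition (a) says that $\int_1^kD$ is not $O(k)$. This contains the theorem
of \cite{KZ}, and it covers every $D$ that tends to infinity, however slowly. If $D(n)=n^{m-1}$ for
large $n$ and $S_0(n)=C_S(1+n)^{-\alpha}$, with arbitrary real $m$ and $\alpha$, then (a) means
$m+\alpha>1$.

(ii) Diffusion has to dominate only along some sequence of densities. Let
$0\le\beta\in C_0^\infty((0,1))$ with $\int\beta=1$, and let $k_1\ge1$ and $k_{j+1}\ge k_j+1$. Then
$$D(s)=e^{-s}+\sum_{j\ge1}jk_j\,\beta(s-k_j)$$
prevents blow-up for all bounded $S$ and all data, however sparse the $k_j$ are.

(iii) Let $M_*$ be the supremum of all $M$ such that the conclusion of (b) holds for every mass below
$M$. Then $\sqrt5\,\ell\le M_*\le8\pi\ell$. Hence $M_*$ is zero, positive and finite, or infinite,
exactly when $\ell$ is.

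(iv) We do not determine $M_*$ when $0<\ell<\infty$. For $D\equiv S_0\equiv1$ we obtain
$\sqrt{10}\le M_*\le4\pi$. So for the single matrix $S=I$ the result of \cite{DWZ} is sharper, and we
leave open whether $4\pi$ is the threshold for all matrices with $|S|\le1$. Theorem \ref{thm3} does not
say whether blow-up occurs in finite or in infinite time.
\end{remark}

The idea behind Theorem \ref{thm2} is the following. The mass alone bounds $u$ in $L^4(\Omega)$.
Therefore, as long as $n\le k$, the gradient of $c$ is at most of order $\sqrt{Mk}$. An aggregate of
density $k$ has diameter of order $\sqrt{M/k}$, so that taxis can sustain a pressure $\int_1^kD/S_0$
of order at most $Mk$. A single level $k$ with a larger pressure can then never be crossed.

We make this precise by a comparison argument for the concentration of $n$. Such arguments are well
known when the signal equation is elliptic \cite{DNR,KY}, and were used with a fluid by Wang, Wei and
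Zhang \cite{WWZ}. The relative isoperimetric inequality for small sets is used for \eqref{sys} in
\cite{DWZ}. Our fluid estimate borrows a splitting from the theory of stochastic Navier-Stokes
equations \cite{Fl}. Theorem \ref{thm3} follows the energy method of \cite{HW,SS,W10a} and the blow-up
analysis of \cite{BM}, adapted to nonlinearities for which only averaged upper bounds are available.

Section 2 introduces approximate problems and collects some tools. Section 3 contains the a priori
estimates, and Section 4 constructs unbounded solutions. The theorems are proved in Section 5.

\section{Preliminaries}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. For $\eps\in(0,1)$ choose a positive
$D_\eps\in C^2([0,\infty))$ with $D_\eps=D$ on $[\eps,\infty)$ and $\int_0^\eps D_\eps\le\eps$. Choose
also $\rho_\eps\in C_0^\infty(\Omega)$ with $0\le\rho_\eps\le1$ and $\rho_\eps\to1$ pointwise in
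$\Omega$ as $\eps\searrow0$, and put $S_\eps:=\rho_\eps(x)S$. The \emph{approximate problem} is
\eqref{sys}--\eqref{bc} with $(D,S)$ replaced by the regular pair $(D_\eps,S_\eps)$. If $(D,S)$ is
already regular, we take $(D_\eps,S_\eps):=(D,S)$ instead.

For a regular pair, \eqref{bc} reduces to Neumann conditions for $n$ and $c$. The usual fixed point
argument (see Lemma 2.1 in each of \cite{W12,W15,KZ}) gives the following.

\begin{lemma}\label{local}
Let $(D,S)$ be regular, assume \eqref{S} and \eqref{data}, and let $\gamma\in(\frac12,1)$. Then
\eqref{sys}--\eqref{bc} has a unique classical solution on a maximal interval $[0,\Tm)$, with $n,c\ge0$,
$$
\begin{array}{c}
n,c,u\in C^0(\bar\Omega\times[0,\Tm))\cap C^{2,1}(\bar\Omega\times(0,\Tm)),\qquad
u\in C^0([0,\Tm);D(A^\gamma)),\\[1mm]
c\in C^0([0,\Tm);W^{1,2}(\Omega))\cap L^\infty_{loc}([0,\Tm);W^{1,\infty}(\Omega)).
\end{array}
$$
If $\Tm<\infty$, then $\|n\|_\infty+\|c\|_{W^{1,\infty}(\Omega)}+\|A^\gamma u\|_2$ is unbounded on
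$(0,\Tm)$. Moreover,
\begin{equation}\label{mass}
\io n=M\quad\mbox{and}\quad\io c\le\max\Big\{M,\io c_0\Big\}\qquad\mbox{for all }t\in(0,\Tm).
\end{equation}
\end{lemma}

Let $\mathcal P$ be the Helmholtz projection. For $p\in(1,\infty)$, $\beta>0$ and solenoidal $\varphi$
in the respective domains, we have (see \cite{Giga,Sohr})
\begin{equation}\label{stokes}
\begin{array}{ll}
\|A^\beta e^{-tA}\varphi\|_p\le Ct^{-\beta}\|\varphi\|_p,\qquad&
\|\nabla\varphi\|_p\le C\|A^{1/2}\varphi\|_p,\\[1mm]
\|\varphi\|_4\le C\|A^{1/4}\varphi\|_2,&
\|\varphi\|_\infty\le C\|A^\beta\varphi\|_p\ \mbox{ if }\beta>\frac1p .
\end{array}
\end{equation}
For $p\in[1,\infty]$ and $\tau>0$, the Neumann heat semigroup satisfies
\begin{equation}\label{heat}
\begin{array}{c}
\|e^{\tau\Delta}f\|_\infty\le C(1+\tau^{-1})\|f\|_1,\qquad
\|\nabla e^{\tau\Delta}f\|_\infty\le C(1+\tau^{-\frac12-\frac1p})\|f\|_p,\\[1mm]
\|\nabla e^{\tau\Delta}f\|_\infty\le C\|f\|_{W^{1,\infty}(\Omega)}.
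\end{array}
\end{equation}
These are standard consequences of the Gaussian bounds for its kernel and the gradient of the kernel
(cf.\ \cite[Lemma 1.3]{W10b}). For short times we need constants that do not depend on $\Omega$.

\begin{lemma}\label{sharpheat}
Let $a_1:=\frac1{2\sqrt\pi}$ and $a_2:=\frac1{2\pi\sqrt{2e}}$. For each $\eta>0$ there is $\tau_0>0$
such that
$$
\|\nabla e^{\tau\Delta}f\|_\infty\le(1+\eta)\min\big\{a_1\tau^{-1/2}\|f\|_\infty,\
a_2\tau^{-3/2}\|f\|_1\big\}
$$
for all $\tau\in(0,\tau_0)$ and all nonnegative $f\in L^\infty(\Omega)$.
\end{lemma}

\begin{proof}
The heat kernel $K_t$ of $\R^2$ satisfies $\int(\partial_1K_t)_+=a_1t^{-1/2}$ and
$2\sup|\nabla K_t|=a_2t^{-3/2}$. Suppose that the $i$-th bound fails for sequences $\tau_j\to0$ and
$f_j\ge0$, at points $x_j\in\bar\Omega$. Normalize $\|f_j\|_\infty=1$ if $i=1$, and $\|f_j\|_1=\tau_j$
if $i=2$. The functions
$$v_j(y,t):=(e^{\tau_jt\Delta}f_j)(x_j+\sqrt{\tau_j}\,y)$$
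solve the Neumann heat equation in $\Omega_j:=\tau_j^{-1/2}(\Omega-x_j)$, and
$|\nabla v_j(0,1)|\ge(1+\eta)a_i$. If $i=1$, then $0\le v_j\le1$. If $i=2$, then
$\int_{\Omega_j}v_j=1$ and $0\le v_j\le C/t$ for $t\le2$, by \eqref{heat}.

Along a subsequence, $\Omega_j$ converges locally smoothly to $\R^2$ or to a half-plane. By Schauder
estimates, $v_j$ converges locally in $C^1$ up to the boundary, for $t\in(0,2)$, to a solution $v$ of
the limit problem. In the case of a half-plane we extend $v$ by even reflection. Then
$v(\cdot,1)=K_{1-t}*v(\cdot,t)$ for $t\in(0,1)$. Moreover, $0\le v\le1$ if $i=1$, and
$\int_{\R^2}v(\cdot,t)\le2$ if $i=2$. Letting $t\to0$ we obtain $|\nabla v(0,1)|\le a_i$, a
contradiction.
\end{proof}

The isoperimetric profile of $\Omega$ at small area $a$ is asymptotic to $\sqrt{2\pi a}$ (see
\cite[Corollary 1.3]{Fall} and \cite[Section 2.2]{DWZ}). Since $\sqrt{2\pi}>\frac52$, this gives:

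\begin{lemma}\label{iso}
There are $\iota>\frac52$ and $a_0>0$ such that the perimeter relative to $\Omega$ satisfies
${\rm Per}_\Omega(W)\ge\iota\sqrt{|W|}$ for all measurable $W\subset\Omega$ with $|W|\le a_0$.
\end{lemma}

\section{A priori estimates}

In this section $(n,c,u)$ is the solution of the approximate problem given by Lemma \ref{local}; we
omit the index $\eps$. All constants are independent of $\eps$ and of time. We first show that the mass
alone controls the fluid.

\begin{lemma}\label{fluid}
There is $C>0$ such that $\|u(\cdot,t)\|_4\le C$ for all $t\in(0,\Tm)$.
\end{lemma}

\begin{proof}
For $f\in L^2(\Omega;\R^2)$ and $\varphi\in L^{8/3}_\sigma(\Omega)$, \eqref{stokes} with
$\frac7{16}>\frac38$ yields
$$
\Big|\io A^{\frac12}e^{-tA}\mathcal Pf\cdot\varphi\Big|
\le\|f\|_1\|A^{\frac12}e^{-tA}\varphi\|_\infty
\le C\|f\|_1\|A^{\frac{15}{16}}e^{-tA}\varphi\|_{8/3}
\le Ct^{-\frac{15}{16}}\|f\|_1\|\varphi\|_{8/3}.
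$$
By duality, $\|\nabla e^{-tA}\mathcal Pf\|_{8/5}\le Ct^{-15/16}\|f\|_1$. For $\lambda\ge1$ put
$$v(t):=\int_0^te^{-\lambda(t-s)}e^{-(t-s)A}\mathcal P[n(s)\nabla\phi]\,ds.$$
By \eqref{mass} and the embedding $W^{1,8/5}_0(\Omega)\hookrightarrow L^8(\Omega)$,
\begin{equation}\label{v}
\|v(t)\|_8+\|\nabla v(t)\|_{8/5}\le C\lambda^{-1/16}\qquad\mbox{for all }t\in(0,\Tm).
\end{equation}
The difference $w:=u-v$ solves
\begin{equation}\label{w}
w_t+Aw=\lambda v-\kappa\mathcal P[(u\cdot\nabla)u],\qquad w(0)=u_0 .
\end{equation}
Since $\nabla\cdot u=0$,
$$
\Big|\io(u\cdot\nabla)u\cdot w\Big|=\Big|\io(u\cdot\nabla)w\cdot v\Big|
\le\big(C\|\nabla w\|_2+\|v\|_4\big)\|v\|_4\|\nabla w\|_2 .
$$
Using \eqref{v}, we fix $\lambda$ so large that $C|\kappa|\,\|v\|_4\le\frac14$ here. Testing \eqref{w}
by $w$ then gives $\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2\le C$. By the Poincar\'e inequality,
$\|w\|_2$ is bounded, and hence
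\begin{equation}\label{gradw}
\int_{(t-1)_+}^t\|\nabla w\|_2^2\le C\qquad\mbox{for all }t\in(0,\Tm).
\end{equation}
Next, let $y:=1+\|A^{1/4}w\|_2^2$. By \eqref{stokes} and \eqref{v},
$$
\|(u\cdot\nabla)u\|_{4/3}\le\|u\|_4\|\nabla w\|_2+\|u\|_8\|\nabla v\|_{8/5}
\le C\sqrt y\,(1+\|\nabla w\|_2).
$$
We test \eqref{w} by $A^{1/2}w$ and use $\|A^{1/2}w\|_4\le C\|A^{3/4}w\|_2$ and Young's inequality.
This gives
$$y'\le C(1+\|\nabla w\|_2^2)\,y .$$
Since $y\le1+C\|\nabla w\|_2^2$, \eqref{gradw} provides for each $t\in(0,\Tm)$ a time
$t_0\in[(t-1)_+,t)$ with $y(t_0)\le C$; for $t\le1$ we take $t_0=0$. Gronwall's lemma and \eqref{gradw}
yield $y(t)\le C$. So $w$ is bounded in $L^4(\Omega)$, and by \eqref{v} so is $u$.
\end{proof}

Consequently, the fluid does not enter the leading term of the following estimate.

\begin{lemma}\label{grad}
There is $k_0>0$ with the following property. If $k\ge k_0$, $T\in(0,\Tm)$ and $n\le k+1$ in
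$\Omega\times(0,T]$, then
$$|\nabla c|\le\tfrac14\sqrt{5Mk}\qquad\mbox{in }\Omega\times(0,T].$$
\end{lemma}

\begin{proof}
Let $Z:=\sup_{0<t\le T}\|\nabla c(t)\|_\infty$, which is finite. For $\lambda\ge1$ we have
$$
c(t)=e^{-\lambda t}e^{t\Delta}c_0+\int_0^te^{-\lambda\tau}e^{\tau\Delta}
\big[n+(\lambda-1)c-u\cdot\nabla c\big](t-\tau)\,d\tau .
$$
Let $\eta\in(0,\frac14)$. We apply Lemma \ref{sharpheat} for $\tau<\tau_0$, and \eqref{heat} with $p=1$
for $\tau\ge\tau_0$. The contribution of $n$ to $\|\nabla c(t)\|_\infty$ is then at most
$$
(1+\eta)\int_0^\infty\min\Big\{\frac{a_1(k+1)}{\tau^{1/2}},\frac{a_2M}{\tau^{3/2}}\Big\}\,d\tau+C(\eta)
=4(1+\eta)\sqrt{a_1a_2M(k+1)}+C(\eta).
$$
Lemma \ref{fluid} gives $\|u\cdot\nabla c\|_4\le CZ$. The Gagliardo--Nirenberg inequality and
\eqref{mass} give $\|c\|_4\le C(1+Z^{1/2})$. Hence \eqref{heat} with $p=4$ leads to
$$
Z\le4(1+\eta)\sqrt{a_1a_2M(k+1)}+C_1\lambda^{-1/4}Z+C(\eta,\lambda)(1+Z^{1/2}),
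$$
with constants independent of $k$ and $T$, and with $C_1$ independent of $\lambda$. Choosing $\lambda$
such that $C_1\lambda^{-1/4}\le\eta$ and using Young's inequality, we find
$$(1-2\eta)Z\le4(1+\eta)\sqrt{a_1a_2M(k+1)}+C(\eta).$$
Since $16a_1a_2=4/(\pi\sqrt{2\pi e})<0.309<\frac5{16}$, the claim follows on taking first $\eta$ small
and then $k_0$ large.
\end{proof}

We come to the main step. Put
$$
H(s):=\int_1^s\frac{D(\xi)}{\xi S_0(\xi)}\,d\xi\quad(s\ge1),\qquad
s_1:=\max\Big\{1,\ \|n_0\|_\infty,\ \frac M{a_0}\Big\},
$$
and recall that $D_\eps=D$ on $[1,\infty)$ and $|S_\eps|\le S_0(n)$.

\begin{lemma}\label{barrier}
Suppose that $k>\max\{k_0,s_1\}$ satisfies
\begin{equation}\label{good}
\frac1k\int_{s_1}^k\big(H(k)-H(s)\big)^2\,ds\ge\frac{M^2}5 .
\end{equation}
Then $n\le k$ in $\Omega\times(0,\Tm)$.
\end{lemma}

\begin{proof}
Since $n$ is continuous and $n_0\le k$, it suffices to prove the following: if $T\in(0,\Tm)$ and
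$n\le k+1$ in $\Omega\times(0,T]$, then $n\le k$ there. For such $T$, Lemma \ref{grad} gives
$|\nabla c|\le B:=\frac14\sqrt{5Mk}$. For $s\in[s_1,k]$ define
$$
b(s):=\frac5{4B}\big(H(k)-H(s)\big),\qquad \bar E(s):=\int_s^kb^2(\xi)\,d\xi,\qquad
E(s,t):=\io(n(\cdot,t)-s)_+ .
$$
Then $\bar E(s_1)\ge M$ by \eqref{good}, $\bar E(k)=\bar E'(k)=0$, and
\begin{equation}\label{Ebar}
\bar E'(s)=-b^2(s),\qquad \bar E''(s)=\frac{5\,b(s)D(s)}{2B\,sS_0(s)} .
\end{equation}
We claim that for every $\delta>0$
\begin{equation}\label{claim}
E(s,t)<\bar E(s)+\delta\qquad\mbox{for all }(s,t)\in[s_1,k]\times[0,T].
\end{equation}
Taking $s=k$ and letting $\delta\to0$, we then obtain $n\le k$.

Suppose that \eqref{claim} fails. As $E(s,0)=0$, there is a first time $t_0>0$ at which
$E(s_0,t_0)=\bar E(s_0)+\delta$ for some $s_0\in[s_1,k]$. Let $W:=\{n(\cdot,t_0)>s_0\}$. For $t<t_0$ we
have
$$\int_W(n(\cdot,t)-s_0)\le E(s_0,t)<E(s_0,t_0)=\int_W(n(\cdot,t_0)-s_0),$$
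so that
\begin{equation}\label{pos}
\int_Wn_t(\cdot,t_0)\ge0 .
\end{equation}
From now on all functions are evaluated at $t_0$. Let $\mu(s):=|\{n>s\}|$. Then
$E(s)=\int_s^\infty\mu$ is convex, with right derivative $-\mu(s)$.

\emph{Step 1: the touching point.} We have $s_0\ne s_1$, because $E\le M\le\bar E(s_1)$. If $s_0=k$,
then $\mu(k)>0$ and $E(s)\ge\delta+(k-s)\mu(k)$ for $s<k$, which contradicts
$E(s)\le\delta+\bar E(s)=\delta+o(k-s)$. So $s_0\in(s_1,k)$. A convex function which is touched from
above by a $C^2$ function at an interior point is differentiable there, with the same derivative. Hence
$$\mu(s_0)=b^2(s_0)>0 .$$
Moreover, as $h\searrow0$,
$$
\int_0^h\big(\mu(s_0)-\mu(s_0+\xi)\big)\,d\xi=E(s_0+h)-E(s_0)+h\mu(s_0)
\le\frac{h^2}2\bar E''(s_0)+o(h^2).
$$
Therefore there is a sequence $h_j\searrow0$ such that the layers $U_j:=\{s_0<n<s_0+h_j\}$ satisfy
\begin{equation}\label{layer}
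|U_j|\le\mu(s_0)-\mu(s_0+h_j)\le\big(\bar E''(s_0)+o(1)\big)h_j .
\end{equation}
Since $\mu(s)\le M/s_1\le a_0$ for $s\ge s_1$, the coarea formula and Lemma \ref{iso} give
\begin{equation}\label{Pj}
p_j:=\frac1{h_j}\int_{U_j}|\nabla n|=\frac1{h_j}\int_{s_0}^{s_0+h_j}{\rm Per}_\Omega(\{n>s\})\,ds
\ge\iota\,b(s_0)+o(1).
\end{equation}

\emph{Step 2: the flux through the level set.} We test the first equation by
$\zeta_j(n):=\min\{1,(n-s_0)_+/h_j\}$. The convective term and the boundary term vanish. By the
Cauchy--Schwarz inequality, $\int_{U_j}|\nabla n|^2\ge h_j^2p_j^2/|U_j|$. Together with \eqref{layer}
and \eqref{Ebar} this yields
\begin{align*}
\io\zeta_j(n)\,n_t
&\le-\frac1{h_j}\int_{U_j}D(n)|\nabla n|^2+\frac B{h_j}\int_{U_j}nS_0(n)|\nabla n|\\
&\le-(1+o(1))\frac{D(s_0)}{\bar E''(s_0)}\,p_j^2+(1+o(1))\,Bs_0S_0(s_0)\,p_j\\
&=Bs_0S_0(s_0)\,p_j\Big[1+o(1)-(1+o(1))\frac{2p_j}{5b(s_0)}\Big].
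\end{align*}
By \eqref{Pj} and $\iota>\frac52$, the right-hand side stays below a negative constant for large $j$.
The left-hand side tends to $\int_Wn_t$. This contradicts \eqref{pos} and proves \eqref{claim}.
\end{proof}

\begin{lemma}\label{global}
Assume \eqref{small}. Then $\Tm=\infty$, and there is $C>0$ such that
$$
\|n(\cdot,t)\|_\infty+\|c(\cdot,t)\|_{W^{1,\infty}(\Omega)}+\|u(\cdot,t)\|_\infty
+\|\nabla u(\cdot,t)\|_2\le C\qquad\mbox{for all }t>0 .
$$
\end{lemma}

\begin{proof}
For $\eta\in(0,1)$ and $k>s_1/\eta$, Fubini's theorem gives
$$
\int_{s_1}^k\big(H(k)-H(s)\big)\,ds=\int_{s_1}^k\frac{s-s_1}s\,\frac{D(s)}{S_0(s)}\,ds
\ge(1-\eta)\int_{s_1/\eta}^k\frac{D(s)}{S_0(s)}\,ds .
$$
By the Cauchy--Schwarz inequality, the upper limit as $k\to\infty$ of the left-hand side of
\eqref{good} is thus at least $\ell^2$. It is also at least $2d^2$. Indeed, if $0<d'<d$, then
$H(k)-H(s)\ge d'\ln\frac ks$ for all sufficiently large $s\le k$, and $\int_0^1\ln^2\xi\,d\xi=2$. Hence
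\eqref{small} provides some $k>\max\{k_0,s_1\}$, independent of $\eps$, which satisfies \eqref{good}.
Lemmas \ref{barrier} and \ref{grad} and \eqref{mass} now bound $n$ and $c$.

Test the third equation by $Au$. By Lemma \ref{fluid} and the inequality
$\|\nabla u\|_4\le C\|Au\|_2^{3/4}\|u\|_2^{1/4}$,
$$
\frac12\frac d{dt}\|\nabla u\|_2^2+\|Au\|_2^2\le C\|Au\|_2\big(1+\|u\|_4\|\nabla u\|_4\big)
\le\frac12\|Au\|_2^2+C .
$$
So $\|\nabla u\|_2$ is bounded, and $f:=n\nabla\phi-\kappa(u\cdot\nabla)u$ is bounded in $L^p(\Omega)$
for each $p\in(1,2)$. Choose $p$ such that $\sigma:=\gamma+\frac1p-\frac12<1$. The standard estimate
$\|A^\gamma e^{-tA}\mathcal Pf\|_2\le Ct^{-\sigma}e^{-t/C}\|f\|_p$ and the variation-of-constants
formula bound $\|A^\gamma u\|_2$, and hence $\|u\|_\infty$. Finally, $\Tm=\infty$ by Lemma \ref{local}.
\end{proof}

\section{Unbounded solutions}

In this section $D$ and $\chi$ are positive functions in $C^2([0,\infty))$. We consider Lemma
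\ref{local} with $\phi\equiv0$, $u_0\equiv0$ and $S=\chi(n)I$. Then $u\equiv0$, and
\begin{equation}\label{KS}
n_t=\nabla\cdot\big(D(n)\nabla n-n\chi(n)\nabla c\big),\qquad c_t=\Delta c-c+n
\end{equation}
with Neumann boundary conditions. Put
$$
h(s):=\int_1^s\frac{D(\xi)}{\xi\chi(\xi)}\,d\xi,\qquad \Pi(s):=\int_0^s\frac{D(\xi)}{\chi(\xi)}\,d\xi,
\qquad L_-:=\liminf_{s\to\infty}\frac{D(s)}{\chi(s)},\qquad L_+:=\limsup_{s\to\infty}\frac{\Pi(s)}s .
$$
We assume that one of the following holds:

\smallskip
(A) $4\pi L_+<M<8\pi L_-$;

(B) $\Omega$ is a disc and $M>8\pi L_+$. In this case only radial functions are considered.
\smallskip

\noindent In both cases $L_+<\infty$. Since $sh(s)-\Pi(s)$ is a primitive of $h$, the functional
$$
\mathcal F(n,c):=\io\big(nh(n)-\Pi(n)\big)-\io nc+\frac12\io\big(|\nabla c|^2+c^2\big)
$$
satisfies, along solutions of \eqref{KS} with $n>0$,
\begin{equation}\label{lyap}
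\frac d{dt}\mathcal F(n,c)=-\io n\chi(n)|\nabla(h(n)-c)|^2-\io c_t^2 .
\end{equation}
An \emph{equilibrium} is a pair $(n,c)\in C^1(\bar\Omega)\times C^2(\bar\Omega)$ with $n>0$ such that,
for some $\lambda\in\R$,
\begin{equation}\label{eq}
h(n)=c+\lambda,\qquad-\Delta c+c=n,\qquad\partial_\nu c|_{\partial\Omega}=0,\qquad\io n=M .
\end{equation}

\begin{lemma}\label{equil}
In both cases {\rm(A)} and {\rm(B)}, $\mathcal F$ is bounded below on the set of equilibria.
\end{lemma}

\begin{proof}
At an equilibrium, $\io(|\nabla c|^2+c^2)=\io nc=\io nh(n)-\lambda M$. Since $sh(s)\ge-C$ and
$\Pi(s)\le C(1+s)$, it follows that
$$\mathcal F(n,c)=\frac12\io nh(n)-\io\Pi(n)+\frac{\lambda M}2\ge\frac{\lambda M}2-C .$$
It remains to rule out a sequence of equilibria $(n_j,c_j)$ with $0\ge\lambda_j\to-\infty$. For such a
sequence, the functions $c_j\ge0$ are bounded in $W^{1,q}(\Omega)$ for all $q<2$ by \cite{BS}. Along a
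subsequence, $c_j\to c$ in every $L^p(\Omega)$ with $p<\infty$, and $n_j$ converges weakly to a measure
$\mathfrak m$ on $\bar\Omega$ of mass $M$.

Near a point $x_0\in\bar\Omega$ we use the following coordinates. If $x_0\in\Omega$, we translate $x_0$
to the origin and put $\theta:=1$ and $\omega:=1$. If $x_0\in\partial\Omega$, we put $\theta:=2$ and
take a conformal map $\Psi$ from a half-disc onto a neighbourhood of $x_0$ in $\Omega$. It can be chosen
smooth up to the diameter, mapping the diameter into $\partial\Omega$, with $\Psi(0)=x_0$ and
$\Psi'\neq0$. We extend $c_j\circ\Psi$, $n_j\circ\Psi$ and $\omega:=|\Psi'|^2$ by even reflection. In
both cases we obtain, in a disc around the origin,
\begin{equation}\label{chart}
-\Delta c_j=\omega(n_j-c_j),\qquad
\lim_{r\to0}\limsup_{j\to\infty}\Big|\int_{B_r}\omega n_j-\theta\,\mathfrak m(\{x_0\})\Big|=0,
\end{equation}
where $\omega$ is positive and Lipschitz continuous.

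\emph{Step 1: $(c_j)$ is locally bounded outside a finite set $\Sigma\subset\bar\Omega$.} In case (B)
we let $\Sigma$ consist of the centre and use the bound for the radial functions $c_j$ in
$W^{1,1}(\Omega)$.

In case (A) fix $L\in(0,L_-)$ and let $\Sigma:=\{x:\mathfrak m(\{x\})\ge\pi L\}$. Since
$h(s)\ge L\ln s-C$ for $s\ge1$, we have $n_j\le1+Ce^{c_j/L}$. If $x_0\notin\Sigma$, then
$\limsup_j\int_{B_r}\omega n_j<2\pi L$ for some $r>0$. Let $v_j$ solve $-\Delta v_j=\omega n_j$ in $B_r$
with $v_j=0$ on $\partial B_r$. By \cite[Theorem 1]{BM},
$$
\int_{B_r}\exp\Big(\frac{(4\pi-\delta)\,v_j}{\|\omega n_j\|_{L^1(B_r)}}\Big)\le\frac{16\pi^2r^2}\delta
\qquad\mbox{for all }\delta\in(0,4\pi),
$$
so $e^{v_j/L}$ is bounded in $L^2(B_r)$. The function $c_j-v_j$ is subharmonic and at most $c_j$, hence
bounded above in $B_{r/2}$. Thus $n_j$ is bounded in $L^2(B_{r/2})$, and $c_j$ is bounded near $x_0$ by
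elliptic regularity.

\emph{Step 2: the mass of an atom.} By Step 1 and $h(n_j)=c_j+\lambda_j$, we have $n_j\to0$ locally
uniformly in $\bar\Omega\setminus\Sigma$. Hence $\mathfrak m$ is carried by $\Sigma$, and $c_j\to c$ in
$C^1_{loc}(\bar\Omega\setminus\Sigma)$. Let $x_0\in\Sigma$ and $m_0:=\mathfrak m(\{x_0\})>0$. In the
above coordinates $-\Delta c=\theta m_0\delta_0-\omega c$, so that $c+\frac{\theta m_0}{2\pi}\ln|y|$ is
of class $C^1$ near the origin.

Put $Q_j:=\Pi(n_j)-\frac12c_j^2$. From \eqref{eq} we get $\nabla\Pi(n_j)=n_j\nabla c_j$, and therefore
$-\Delta c_j\,\nabla c_j=\omega\nabla Q_j$. Multiplying by $y$ and integrating, we obtain the Pohozaev
identity
$$
\int_{B_r}(2\omega+y\cdot\nabla\omega)\,Q_j
=r\int_{\partial B_r}\Big((\partial_rc_j)^2-\frac12|\nabla c_j|^2+\omega Q_j\Big).
$$
Let first $j\to\infty$ and then $r\to0$. The right-hand side tends to $(\theta m_0)^2/(4\pi)$. For each
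$\eta>0$ we have
$$(L_--\eta)s-C(\eta)\le\Pi(s)\le(L_++\eta)s+C(\eta).$$
So by \eqref{chart}, the limit of the left-hand side lies between $2L_-\theta m_0$ and
$2L_+\theta m_0$. This shows that
\begin{equation}\label{quant}
8\pi L_-\le\theta m_0\le8\pi L_+ .
\end{equation}

\emph{Step 3: conclusion.} In case (B) we have $\theta=1$ and $m_0=M$, which contradicts \eqref{quant}.
In case (A) each atom has mass at least $4\pi L_->\frac M2$. So there is only one atom, and $m_0=M$.
Then \eqref{quant} gives $M\ge8\pi L_-$ if $\theta=1$, and $M\le4\pi L_+$ if $\theta=2$. Both
contradict (A).
\end{proof}

\begin{lemma}\label{unb}
In both cases {\rm(A)} and {\rm(B)} there are positive $n_0,c_0\in C^\infty(\bar\Omega)$ with
$\io n_0=M$ such that the solution of \eqref{KS} satisfies $\sup_{t<\Tm}\|n(\cdot,t)\|_\infty=\infty$.
\end{lemma}

\begin{proof}
In case (A) let $x_0\in\partial\Omega$ and $\theta:=2$. In case (B) let $x_0$ be the centre and
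$\theta:=1$. Then $\theta M>8\pi L_+$. For $\rho\in(0,1)$ put $q(x):=\rho^2+|x-x_0|^2$ and
$$
n_0:=\frac{Mq^{-2}}{\io q^{-2}},\qquad
c_0:=\frac{\theta M}{4\pi}\ln\frac{1+({\rm diam}\,\Omega)^2}{q}.
$$
As $s\to\infty$,
$$h(s)=\frac{\Pi(s)}s-\Pi(1)+\int_1^s\frac{\Pi(\xi)}{\xi^2}\,d\xi\le(L_++o(1))\ln s .$$
Moreover, $n_0\le C\rho^{-2}$. With $\Lambda:=\ln\frac1\rho$ we therefore find, as $\rho\to0$,
$$
\begin{array}{c}
\displaystyle\io n_0h(n_0)\le(2L_+M+o(1))\Lambda,\qquad
\io n_0c_0=\frac{\theta M^2}{2\pi}\Lambda+O(1),\\[3mm]
\displaystyle\frac12\io\big(|\nabla c_0|^2+c_0^2\big)=\Big(\frac{\theta M^2}{4\pi}+o(1)\Big)\Lambda .
\end{array}
$$
Hence $\mathcal F(n_0,c_0)\le\big(2L_+M-\frac{\theta M^2}{4\pi}+o(1)\big)\Lambda\to-\infty$. By Lemma
\ref{equil} we can fix $\rho$ such that $\mathcal F(n_0,c_0)$ is smaller than the value of $\mathcal F$
at every equilibrium.

The corresponding solution has $n>0$ by the strong maximum principle, and in case (B) it is radial by
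uniqueness. Suppose that $n$ is bounded. Then $\nabla c$ is bounded by Lemma \ref{grad}, and
$\Tm=\infty$. By parabolic H\"older and Schauder estimates \cite{LSU}, the set
$\{(n,c)(\cdot,t):t\ge1\}$ is relatively compact in $C^1(\bar\Omega)\times C^2(\bar\Omega)$. In
particular $\mathcal F$ is bounded along the solution. So there are times $t_j\to\infty$ at which the
right-hand side of \eqref{lyap} tends to zero and $(n,c)$ converges to some $(n_\infty,c_\infty)$.

This limit satisfies the last three conditions in \eqref{eq}, as well as
$D(n_\infty)\nabla n_\infty=n_\infty\chi(n_\infty)\nabla c_\infty$. Thus
$|\nabla n_\infty|\le Cn_\infty$. As $\Omega$ is connected and $M>0$, it follows that $n_\infty>0$ in
$\bar\Omega$ and that $h(n_\infty)-c_\infty$ is constant. We have found an equilibrium with
$\mathcal F(n_\infty,c_\infty)\le\mathcal F(n_0,c_0)$, a contradiction.
\end{proof}

\section{Proof of the main results}

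We return to general $D$ as in \eqref{DS}, and write $\Gamma(s):=\int_0^sD$.

\begin{definition}\label{def}
A triple $(n,c,u)$ with $n,c\ge0$ is a \emph{global bounded weak solution} of \eqref{sys}--\eqref{bc}
if \eqref{bound} holds for a.e.\ $t>0$, if
$$
\Gamma(n)\in L^2_{loc}([0,\infty);W^{1,2}(\Omega)),\qquad
u\in L^2_{loc}([0,\infty);W^{1,2}_0(\Omega;\R^2)\cap L^2_\sigma(\Omega)),
$$
and if
\begin{align*}
\int_0^\infty\!\!\io n\varphi_t+\io n_0\varphi(\cdot,0)
&=\int_0^\infty\!\!\io\big(\nabla\Gamma(n)-nS(x,n,c)\nabla c-nu\big)\cdot\nabla\varphi,\\
\int_0^\infty\!\!\io c\varphi_t+\io c_0\varphi(\cdot,0)
&=\int_0^\infty\!\!\io\big[(\nabla c-cu)\cdot\nabla\varphi+(c-n)\varphi\big],\\
\int_0^\infty\!\!\io u\cdot\psi_t+\io u_0\cdot\psi(\cdot,0)
&=\int_0^\infty\!\!\io\big[(\nabla u-\kappa\,u\otimes u):\nabla\psi-n\nabla\phi\cdot\psi\big]
\end{align*}
for all $\varphi\in C_0^\infty(\bar\Omega\times[0,\infty))$ and all solenoidal
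$\psi\in C_0^\infty(\Omega\times[0,\infty);\R^2)$.
\end{definition}

Such a solution has a representative which is weakly continuous in time, and for it \eqref{bound} holds
for all $t>0$. The pressure is recovered as a distribution in the usual way \cite{Sohr}.

\medskip
{\bf Proof of Theorem \ref{thm2}.} If $(D,S)$ is regular, the assertion is Lemma \ref{global}. In
general, let $(n_\eps,c_\eps,u_\eps)$ solve the approximate problems, and put
$\Gamma_\eps(s):=\int_0^sD_\eps$. Then $\Gamma_\eps\to\Gamma$ uniformly. Testing the first equation by
$\Gamma_\eps(n_\eps)$ and using Lemma \ref{global}, we get
$$
\frac d{dt}\io\int_0^{n_\eps}\Gamma_\eps+\frac12\io|\nabla\Gamma_\eps(n_\eps)|^2
\le\frac12\io|n_\eps S_\eps\nabla c_\eps|^2\le C .
$$
So for each $T>0$, $\Gamma_\eps(n_\eps)$ is bounded in $L^2((0,T);W^{1,2}(\Omega))$. By the equations,
$n_{\eps t}$ and $c_{\eps t}$ are bounded in $L^2((0,T);(W^{1,2}(\Omega))^*)$, and $u_{\eps t}$ is
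bounded in $L^2((0,T);D(A^{1/2})^*)$. The Aubin--Lions lemma \cite{Simon} yields a sequence
$\eps\searrow0$ along which, for all $T>0$,
$$
\begin{array}{l}
n_\eps\to n\ \mbox{ in }L^2((0,T);(W^{1,2}(\Omega))^*)\mbox{ and weakly star in }
L^\infty(\Omega\times(0,T)),\\[1mm]
c_\eps\to c,\quad u_\eps\to u\ \mbox{ a.e.\ and weakly in }L^2((0,T);W^{1,2}(\Omega)).
\end{array}
$$
The first line and the bound for $\Gamma_\eps(n_\eps)$ show that
$$\int_0^T\!\!\io\big(\Gamma_\eps(n_\eps)-\Gamma(n)\big)(n_\eps-n)\to0 .$$
Here $\Gamma_\eps$ can be replaced by $\Gamma$, and the integrand then becomes nonnegative. As $\Gamma$
is strictly increasing, $n_\eps\to n$ a.e.\ along a subsequence. Consequently
$\nabla\Gamma_\eps(n_\eps)\rightharpoonup\nabla\Gamma(n)$ in $L^2(\Omega\times(0,T))$, and
$n_\eps S_\eps(x,n_\eps,c_\eps)\to nS(x,n,c)$ boundedly a.e. We can thus pass to the limit in the three
identities of Definition \ref{def}. The bound \eqref{bound} is inherited from Lemma \ref{global}.
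\hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{thm3}.} We first construct an unbounded classical solution
$(\hat n,\hat c,0)$ with $\hat n>0$ on some interval $[0,\Tm)$. In part (ii) it is given by case (B) of
Lemma \ref{unb} with $\chi=S_0$, since then $L_+=\ell$.

In part (i), the assumption on $M$ allows us to choose $L$ with
$$\max\Big\{0,\frac M{8\pi}-d\Big\}<L<\frac M{4\pi}-\ell .$$
Then we choose $\eps\in(0,1)$ so small that $\tilde M:=M-\eps|\Omega|$ satisfies
$4\pi(\ell+L)<\tilde M<8\pi(d+L)$. With $D_\eps$ as in Section 2, define
$$
\chi(s):=\frac{s-\eps}{s+\eps}\,\chi_1(s),\qquad\mbox{where}\quad
\frac1{\chi_1}:=\frac1{S_0}+\frac L{D_\eps}.
$$
Clearly $\chi\in C^2([0,\infty))$ and $|\chi|\le S_0$. For $\tilde n\ge0$, the substitution
$(n,c)=(\tilde n+\eps,\tilde c+\eps)$ turns the fluid-free system into \eqref{KS} with the positive
coefficients
$$
\tilde D(s):=D(s+\eps),\qquad\tilde\chi(s):=\frac{s+\eps}{s+2\eps}\,\chi_1(s+\eps).
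$$
Since
$$\frac{\tilde D(s)}{\tilde\chi(s)}=\frac{s+2\eps}{s+\eps}\Big(\frac{D(s+\eps)}{S_0(s+\eps)}+L\Big),$$
these coefficients have $L_-=d+L$ and $L_+=\ell+L$. Case (A) of Lemma \ref{unb}, applied with the mass
$\tilde M$, gives the desired solution $(\hat n,\hat c)=(\tilde n+\eps,\tilde c+\eps)$ of mass $M$.

Suppose now that $(n,c,u)$ is a global bounded weak solution with the same data. Since $u$ is a bounded
weak solution of the unforced fluid equation, it satisfies the energy identity, and so $u\equiv0$. Fix
$T<\Tm$. On $\bar\Omega\times[0,T]$, $\hat n$ takes values in a compact subset of $(0,\infty)$, while
$n$ and $\nabla\hat c$ are bounded. Hence $z:=n-\hat n$ satisfies
$(\Gamma(n)-\Gamma(\hat n))z\ge\delta z^2$ with some $\delta>0$.

The function $z$ has mean value zero. Let $\psi$ be the solution of $-\Delta\psi=z$,
$\partial_\nu\psi=0$ with $\io\psi=0$, and put $g:=c-\hat c$. Testing the equations for $z$ and $g$ by
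$\psi$ and $g$, we obtain
\begin{align*}
\frac12\frac d{dt}\|\nabla\psi\|_2^2+\delta\|z\|_2^2
&\le\io\big(n\chi(n)\nabla c-\hat n\chi(\hat n)\nabla\hat c\big)\cdot\nabla\psi
\le C\big(\|z\|_2+\|\nabla g\|_2\big)\|\nabla\psi\|_2,\\
\frac12\frac d{dt}\|g\|_2^2+\|\nabla g\|_2^2&\le\io zg\le\|\nabla\psi\|_2\|\nabla g\|_2 .
\end{align*}
Adding these and using Young's inequality and Gronwall's lemma, we find $z\equiv0$ on $(0,T)$. Thus
$n=\hat n$ on $(0,\Tm)$, which is impossible because $\hat n$ is unbounded. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{thm1}.} If $\ell=\infty$, then \eqref{small} holds for every $M$, so (a)
implies (b) by Theorem \ref{thm2}. Statement (c) is a special case of (b). If $\ell<\infty$, then (c)
fails by Theorem \ref{thm3}(i). \hfill$\Box$

\end{document}
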